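\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\begin{document}

\def\a{\alpha}
\def\d{\delta}
\def\l{\lambda}
\def\o{\omega}
\def\g{\mathfrak g}
\def\E{\mathcal E}
\def\Sc{\mathbb S}
\def\Sy{\mathfrak S}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\tr{\operatorname{tr}}
\def\sgn{\mathrm{sgn}}
\def\ul{\underline}

\title[Multiplicity-free restrictions]{Multiplicity-free restrictions from orthogonal and symplectic groups to simple subgroups of any type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a simple algebraic group in characteristic zero, acting irreducibly on the natural module $W$ of $Y=SO(W)$ or $Sp(W)$. For $X$ of type $A$, Liebeck, Seitz and Testerman found the irreducible $Y$-modules whose restriction to $X$ is multiplicity-free. We solve the problem for all other types of $X$, classical and exceptional, provided $\dim W>256$. This leaves only finitely many pairs $(X,W)$, and none with $X$ of rank at least $12$.
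\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $K$ of characteristic zero. Call a module for a reductive group {\it multiplicity-free} (MF) if no two of its composition factors are isomorphic. Given simple algebraic groups $X<Y$, one would like to know the irreducible $Y$-modules $V$ for which $V\downarrow X$ is MF. The question includes Dynkin's problem on irreducible restrictions, and is close to the classifications in \cite{Howe, stem}. Its systematic study is due to Liebeck, Seitz and Testerman. For irreducibly embedded $X$ they treated $X=A_1$ in \cite{LST}, and $X,Y$ both of type $A$ in \cite{MF}. The closest earlier result to ours is \cite[Theorem 1]{MF2}, in which $X$ has type $A$ and is irreducible on the natural module $W$ of $Y=SO(W)$ or $Sp(W)$.

Here we remove from that theorem the hypothesis on the type of $X$, at the cost of finitely many small modules $W$. We write $\o_i$ and $\l_i$ for the fundamental dominant weights of $X$ and $Y$, in Bourbaki's order.

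\begin{theorem}\label{main}
Let $X$ be simple of type $B_n\,(n\ge3)$, $C_n\,(n\ge 2)$, $D_n\,(n\ge4)$, $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$. Let $W=V_X(\d)$ be self-dual with $\dim W>256$, and suppose that the image of $X$ in $Y=SO(W)$ or $Sp(W)$ is proper. Let $\l\ne0,\l_1$ be a dominant weight for $Y$, spin weights being allowed. Then $V_Y(\l)\downarrow X$ is MF if and only if, up to a graph automorphism of $X$, the triple $(X,\d,\l)$ appears in Table $\ref{t1}$ or Table $\ref{t2}$.
\end{theorem}

\begin{table}[h!]
\caption{Infinite families ($b\ge1$, $\dim W>256$)}\label{t1}
\[
\begin{array}{|l|l|l|}
\hline
X&\d&\l\\ \hline
B_n,\,C_n & b\o_1,\ b\o_n,\ \o_i & \l_2,\ 2\l_1\\
D_n & b\o_1,\ b\o_n\,(n\hbox{ even}),\ \o_i\,(i\le\lceil n/2\rceil) & \l_2,\ 2\l_1\\
E_7 & b\o_7 & \l_2,\ 2\l_1\\ \hline
D_n,\ n\equiv 2,3 \bmod 4 & \o_{\lceil n/2\rceil+1} & \l_2\\
D_n,\ n\equiv 0,1 \bmod 4 & \o_{\lceil n/2\rceil+1} & 2\l_1\\ \hline
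B_n,\,C_n,\,D_n & 2\o_2 & \l_2\\
 & \o_2,\ 2\o_1 & \l_3,\ \l_4,\ 3\l_1\\ \hline
\end{array}
\]
\end{table}

\begin{table}[h!]
\caption{Further examples}\label{t2}
\[
\begin{array}{|l|l|l|l|}
\hline
X&\d&\dim W&\l\\ \hline
C_6&\o_6&429&\l_3,\ 3\l_1\\
C_7&\o_7&1430&\l_3\\
D_{10}&\o_{10}&512&\l_3,\ \l_4,\ 3\l_1\\
D_{12}&\o_{12}&2048&\l_3,\ 3\l_1\\
D_{14}&\o_{14}&8192&\l_3\\ \hline
F_4&2\o_1,\ 2\o_4&1053,\ 324&\l_2\\
E_6&2\o_2&2430&\l_2\\
E_7&2\o_1,\ \o_6&7371,\ 1539&\l_2\\
 &\o_2&912&\l_2,\ 2\l_1\\
E_8&2\o_8&27000&\l_2\\
 &\o_1&3875&\l_2,\ 2\l_1\\ \hline
\end{array}
\]
\end{table}

In types $B_n$, $C_n$, $D_n$ with $n\ge12$, the only nontrivial irreducible module of dimension at most $256$ is the natural one. So Theorem \ref{main} and \cite{MF2} together settle the problem for every simple group $X$ of rank at least $12$. They also give the following.

\begin{coroll}
Let $X$ be any proper simple subgroup of $Y=SO(W)$ or $Sp(W)$ that is irreducible on $W$, where $\dim W>256$. If $V_Y(\l)\downarrow X$ is MF, then $\l\in\{0,\l_1,\l_2,\l_3,\l_4,2\l_1,3\l_1\}$.
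\end{coroll}

In contrast with type $A$, the weight $\l_4$ occurs in unbounded rank. We do not classify the finitely many pairs $(X,W)$ with $\dim W\le256$. Other weights do occur there: for instance, the half-spin modules of $D_{64}$ are MF for $D_8$, as part of a general phenomenon for symmetric pairs (see \cite{Pa, CNP}). The examples in the tables for which $W\otimes W$ itself is MF are known from \cite{Lm, stem}, and some others can be read off from known decompositions, such as those in \cite{CdM}. The main point of the theorem is that the list is complete.

Our proof does not use the level analysis of \cite{MF, MF2}. It rests on two ways of comparing modules, both adapted from familiar ideas. One is multiplication of maximal vectors, which underlies monotonicity results such as those in \cite{Br, stem}; we combine it with unique factorisation. The other is Gelfand's test for commutativity by an anti-automorphism, which we use to pass the MF property from one $Y$-module to another. Together with Section \ref{slarge}, these reduce the problem to a few small weights $\l$.

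Sections 2--4 contain notation and general lemmas. Sections \ref{slarge} and \ref{ssq} treat particular weights $\l$, Sections 7--9 treat particular weights $\d$, and the proof is completed in Sections 10 and 11. No machine computation is used. For the exceptional groups we quote dimensions and a few standard decompositions, for which see \cite{MPR, Sl}.

\section{General setup}\label{ssetup}

We take $X$ simply connected, of rank $n$ and not of type $A$, with Lie algebra $\g$, maximal torus $T$, simple roots $\a_i$ and highest root $\theta$. Root vectors are written $e_\a$, with $e_i=e_{\a_i}$, and $w_0$ is the longest element of the Weyl group. We put $V(\mu)=V_X(\mu)$, and in decompositions we often write just $\mu$. The notation $A\supseteq B^2$ means that $A$ contains $B\oplus B$.

Let $W=V(\d)$ be self-dual of dimension $N$, let $r$ be the rank of $Y$, and let $\hat Y=O(W)$ or $Sp(W)$. We pass to the simply connected cover of $Y$ when necessary. We say that {\it $\l$ is MF} if $V_Y(\l)\downarrow X$ is MF.

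If $V$ has a nondegenerate invariant form, symmetric or alternating, let $A\mapsto A^*$ be the adjoint map on $\End V$ and let $\E^\pm(V)$ be its $\pm1$-eigenspaces. Thus $\E^+(V)\cong S^2V$ and $\E^-(V)\cong\wedge^2V$ for a symmetric form, and the reverse holds for an alternating form. We call these the {\it squares} of $V$.

Write $\Sc_\pi$ and $s_\pi$ for the Schur functor and Schur function of a partition $\pi$. Let $G=O(U)$ or $Sp(U)$ with $\dim U=m$, and let $[\pi]$ be the universal character of $G$ labelled by $\pi$. For $m$ large it is the character of the traceless tensors in $\Sc_\pi U$. Put $[\sum c_\pi s_\pi]=\sum c_\pi[\pi]$. Decompositions valid for large $m$ remain valid for all $m$, subject to the following rules \cite{King, KT}.
\begin{itemize}
\item For $O_m$, $[\pi]$ is irreducible if the first two columns of $\pi$ have total length at most $m$.
\item For $Sp_m$, $[\pi]$ is irreducible if $\pi$ has $l\le m/2$ rows. Otherwise it is $0$ or $\pm[\pi^\flat]$, where $\pi^\flat$ is obtained by removing a border strip of length $2l-m-2$ starting at the foot of the first column. It is $0$ if this length is $0$, and the sign is $-$ if the strip lies in one column.
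\end{itemize}

Littlewood's formula \cite{Lw} for the squares is
\begin{equation}\label{litt}
\E^+([\pi])=\sum_\zeta[S^2s_{\pi/\zeta}],\qquad \E^-([\pi])=\sum_\zeta[\wedge^2s_{\pi/\zeta}],
\end{equation}
except that for $Sp_m$ one interchanges $S^2$ and $\wedge^2$ in the terms with $|\pi/\zeta|$ odd. Let $[p|q]$ denote the character of the partition with column lengths $p\ge q\ge 0$. For $k\le m/2$, (\ref{litt}) gives
\begin{equation}\label{cols}
[1^k]\otimes[1^k]=\sum[p|q]\qquad(p\equiv q\bmod2,\ \ p+q\le2k).
\end{equation}
For $O_m$, the term $[p|q]$ lies in $\E^+$ exactly when $(p-q)/2$ is even. For $Sp_m$ it lies in $\E^+$ exactly when $q$ is even; here the relation $[p|q]=-[m+2-p|q]$ cancels all terms except those with $p-q\le m-2k$.

We also use Weyl's description of tensors by contractions (see \cite[Ch. 10]{GW}). Let $Z=[i]$ or $[1^i]$, with $m$ large. A way of contracting indices from distinct factors of $Z^{\otimes d}$ is a loopless multigraph on $d$ vertices with valencies at most $i$. Then $Z^{\otimes d}$ is the direct sum, over these graphs, of the spaces of traceless tensors in the uncontracted indices. The symmetric group $\Sy_d$ permutes the summands.

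For $G=\hat Y$ we write $W_\pi$ for $[\pi]$, and identify $\pi$ with the corresponding weight of $Y$. If $|\pi|=d$, every composition factor of $\Sc_\pi W/W_\pi$ occurs in $W^{\otimes(d-2)}$. For $Y$ orthogonal, $W_{1^d}=\wedge^dW$ and $W_d=S^dW-S^{d-2}W$. For $Y$ symplectic, $W_{1^d}=\wedge^dW-\wedge^{d-2}W$ and $W_d=S^dW$. Since $W\otimes W$ has just one trivial factor, $\l_2$ is MF if and only if $\wedge^2W$ is, and $2\l_1$ is MF if and only if $S^2W$ is.

Finally, $1$, $\sgn$ and $\tau$ are the irreducible $\Sy_3$-modules. A {\it standard basis} $u,u'$ of $\tau$ consists of eigenvectors for $(123)$, with eigenvalues a fixed primitive cube root of unity and its inverse, which are interchanged by $(12)$.

\section{Comparing modules}

For a simply connected semisimple group $G$, let $R(G)=\bigoplus_\mu V_G(\mu)$ with the Cartan product. This is the ring of invariants of a maximal unipotent subgroup in $K[G]$, and it is a unique factorisation domain. Factors of homogeneous elements are homogeneous, so nonzero elements of fundamental degree are prime.

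The homogeneous components of $R(X^d)$ are the spaces $V(\d_1)\otimes\cdots\otimes V(\d_d)$. A maximal vector for the diagonal subgroup $X$ in such a space will be called a {\it covariant}. Products and factors of covariants are covariants.

\begin{lem}\label{mono}
\begin{itemize}
\item[{\rm (i)}] If $\l$ is MF, and $\mu$ and $\l-\mu$ are dominant, then $\mu$ is MF.
\item[{\rm (ii)}] If $S^2V(\d)$ or $\wedge^2V(\d)$ is not MF and $\d'\ne0$ is dominant, then neither $S^2V(\d+\d')$ nor $\wedge^2V(\d+\d')$ is MF.
\item[{\rm (iii)}] If $S^3V(\d)\supseteq V(\nu)^2$ and $\Sc_\pi V(\d')\supseteq V(\nu')$, where $|\pi|=3$, then $\Sc_\pi V(\d+\d')\supseteq V(\nu+\nu')^2$.
\end{itemize}
\end{lem}

\begin{proof}
In a domain, multiplication by a nonzero element preserves linear independence. For (i), multiply by an $X$-maximal vector of $V_Y(\l-\mu)$ in $R(Y)$. For (ii), multiply by a covariant in $S^2V(\d')$ and by one in $\wedge^2V(\d')$. For (iii), multiply a copy of the $\Sy_3$-module labelled by $\pi$, consisting of covariants of weight $\nu'$, by two independent symmetric covariants of weight $\nu$.
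\end{proof}

\begin{lem}\label{levi}
Let $L$ be a proper standard Levi subgroup of $X$, and let $W'=V_{L'}(\d)$. If $\Sc_\pi W'$ is not MF for $L'$, then $W_\pi$ is not MF for $X$.
\end{lem}

\begin{proof}
Identify $W'$ with the fixed space in $W$ of the unipotent radical of the corresponding parabolic subgroup. It is totally singular, so $\Sc_\pi W'\subseteq W_\pi$. The centre of $L$ acts on $\Sc_\pi W'$ by scalars, and every maximal vector for $L$ in it is maximal for $X$.
\end{proof}

\begin{lem}\label{gelf}
Let $V=W_\pi$ and $V'=W_{\pi'}$, and suppose $V\downarrow X$ is MF. Assume, for each choice of sign, that every $\hat Y$-composition factor of $\E^\pm(V')$ with a nonzero $X$-fixed vector occurs in $\E^\pm(V)$. Then $V'\downarrow X$ is MF.
\end{lem}

\begin{proof}
Let $\sigma$ be a Chevalley involution of $X$. Each irreducible $X$-module has a nondegenerate contravariant form, that is, one with $\langle xu,\sigma(x)v\rangle=\langle u,v\rangle$. It is symmetric and unique up to a scalar. Write the one on $W$ as $(u,gv)$, where $(\,,\,)$ is the invariant form, of sign $\epsilon=\pm1$. Then $g\sigma(x)=xg$ on $W$. So $g$ normalises the image of $X$, and hence preserves $(\,,\,)$ up to a scalar. After scaling we have $g\in\hat Y$, and symmetry gives $g^2=\epsilon$.

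The $\hat Y$-invariant form on $V$ has sign $\epsilon^{|\pi|}$, and $g^2$ acts on $V$ by the same sign. Hence $(u,gv)$ is a symmetric contravariant form on $V$. The corresponding transpose is $A\mapsto g^{-1}A^*g$. The homogeneous components of $V\downarrow X$ are orthogonal for this form, and on each the form is the tensor product of a contravariant form with a nondegenerate symmetric form on the multiplicity space. So the transpose acts on each matrix algebra in $\End_X(V)$ as ordinary transposition.

Therefore $V\downarrow X$ is MF if and only if the transpose is trivial on $\End_X(V)$, that is, if and only if $g$ acts as $\pm1$ on $\E^\pm(V)^X$. The same holds for $V'$ with the same element $g$. This condition can be tested on each $\hat Y$-composition factor separately, and the lemma follows.
\end{proof}

\begin{prop}\label{comp}
Assume $N>256$.
\begin{itemize}
\item[{\rm (i)}] Suppose $\l_k$ is MF and is not a spin weight. Let $j\le k$, and assume $j\le r-k$ if $Y$ is symplectic. Then $\l_j$ is MF.
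\item[{\rm (ii)}] Suppose $W_\pi$ is MF, where $\pi$ has at most four rows and is neither a row nor a column. Then $\l_2$ and $2\l_1$ are MF. If also $W\otimes W$ is MF, then $\l_1+\l_2$ is MF.
\end{itemize}
\end{prop}

\begin{proof}
Part (i) follows from Lemma \ref{gelf} and (\ref{cols}). For (ii), note that for each partition $\kappa\subseteq\pi$ the function $s_\kappa$ occurs in some $s_{\pi/\zeta}$. So by (\ref{litt}), $\E^\pm(W_\pi)$ contains all composition factors of $\E^\pm(W_2)$ and $\E^\pm(W_{11})$. It also contains those of $\E^\pm(W_{21})$, apart possibly from the two in the cross term $[s_2s_{11}]$ arising from $s_{21/1}=s_2+s_{11}$. These lie in $S^2W\otimes\wedge^2W$, so have no nonzero $X$-fixed vector if $W\otimes W$ is MF. Now apply Lemma \ref{gelf}.
\end{proof}

\section{Preliminary lemmas}\label{sprel}

In this section there is no restriction on $N$. We use the formula of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}: for any $X$-module $M$, the multiplicity of $V(\nu)$ in $V(\mu)\otimes M$ is
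\begin{equation}\label{prv}
\dim\{u\in M_{\nu-\mu}\;:\;e_i^{\langle\mu,\a_i^\vee\rangle+1}u=0\hbox{ for all }i\}.
\end{equation}
Write $\d=\sum d_i\o_i$, and let $L$ be the Levi subgroup whose simple roots are the $\a_i$ with $d_i=0$. For a self-dual module $M$, let $f^\pm(M)$ be the dimension of the $\pm1$-eigenspace of $w_0$ on $M^L$, and put
\[
c(M)=\sum_{i:\,d_i>0}\dim M_{(d_i+1)\a_i}.
\]
The use of $w_0$ to separate the two squares is not new; see \cite{Gu}, and \cite{LS} for the multiplicity of the adjoint module. We need only the following estimate.

\begin{lem}\label{count}
We have $f^\pm(M)-c(M)\le\dim\Hom_X(\E^\pm(W),M)\le f^\pm(M)$. In particular, $\E^\pm(W)$ is not MF if $f^\pm(M)-c(M)$ exceeds the number of composition factors of $M$.
\end{lem}

\begin{proof}
The projection $P$ of $W$ onto its highest weight space is fixed by $L$ and generates $\End W$ as an $X$-module. Also $P^*=w_0Pw_0^{-1}$. Evaluating homomorphisms at $P$ therefore gives the upper bounds. By (\ref{prv}) the two dimensions add up to at least $\dim M^L-c(M)$, which gives the lower bounds.
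\end{proof}

Suppose that $-w_0$ fixes each of the $k$ nodes in the support of $\d$, so that $w_0$ inverts the torus $Z(L)^\circ$. Let $Z$ be an orthogonal module on which this torus has $2t$ nonzero weights and fixed space $Z_0$. Let $p_\gamma$ be the projections onto its weight spaces. The elements $p_\gamma\pm p_{-\gamma}$ show that
\begin{equation}\label{fz}
f^-(\wedge^2Z)\ge t,\qquad f^+(S^2Z)\ge t+\dim(S^2Z_0)^{\langle L,w_0\rangle}.
\end{equation}
Take $Z=\g$, and let $s$ be the number of $w_0$-orbits on the simple factors of $L'$. Then
\begin{equation}\label{fg}
f^-(\g)=k,\qquad f^-(\wedge^2\g)\ge t,\qquad f^+(S^2\g)\ge\tbinom{k+1}2+s+t.
\end{equation}
Here $t\ge3$ if $k=2$, while if $\d=b\o_i$ then $t$ is the coefficient of $\a_i$ in $\theta$. For a long root $\a$, the weight $2\a$ has multiplicity $1$ in $S^2\g$ and $0$ in $\wedge^2\g$.

\begin{lem}\label{sym}
Let $Z$ be the adjoint module of $X$, or $[2]$ for $SO_m$ $(m\ge5)$, or $[1^2]$ for $Sp_m$ $(m\ge8)$, or $V(\o_4)$ for $F_4$.
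\begin{itemize}
\item[{\rm (i)}] $\Sc_{22}Z$ has at least two trivial factors, and $\Sc_{21}Z\supseteq Z^2$.
\item[{\rm (ii)}] If $X$ is classical, then $S^3Z\supseteq Z^2$.
\end{itemize}
\end{lem}

\begin{proof}
In each case $\g\oplus Z$ is the decomposition of a symmetric pair of rank at least $2$. The invariants $(x,x)(y,y)-(x,y)^2$ and $([x,y],[x,y])$ of $x,y\in Z$ are nonzero and of symmetry type $(2,2)$. Only the second vanishes on a Cartan subspace, so they are independent. As $\Sc_{22}Z\subseteq Z\otimes\Sc_{21}Z$, (i) follows. For (ii), regard $Z$ as a space of matrices and argue in the same way with $\tr x^4$ and $(\tr x^2)^2$.
\end{proof}

For a self-dual fundamental weight $\o$, we regard $\bigoplus_bV(b\o)$ as the coordinate ring of the cone of highest weight vectors in $V(\o)$. Covariants then become functions of points $x,y,z$ of this cone. Put $\ell(x)=(v,x)$, where $v$ is a maximal vector of $V(\o)$. Nonzero linear forms are prime, and so are bilinear forms of rank greater than $1$.

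\begin{lem}\label{cov}
Let $\o=\o_i$ be a self-dual fundamental weight.
\begin{itemize}
\item[{\rm (i)}] Suppose $\E^+(V(\o))$ contains $V(\mu)$, and $\E^-(V(\o))$ contains $V(\nu)$ and $V(\mu+\nu)$, with $\mu,\nu\ne0$. Then $\wedge^2V(2\o)$ is not MF.
\item[{\rm (ii)}] If $\Sc_{21}V(\o)\supseteq V(\o)^2$, then $\wedge^3V(2\o)$ is not MF.
\item[{\rm (iii)}] If $(X,\o)=(C_3,\o_3)$, $(B_5,\o_5)$, $(D_6,\o_6)$ or $(E_7,\o_7)$, then $\wedge^3V(2\o)$ is not MF.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\phi_\mu,\phi_\nu,\phi_{\mu+\nu}$ be the corresponding covariants and $\phi_0$ the invariant form. Then $\phi_0\phi_{\mu+\nu}$ and $\phi_\mu\phi_\nu$ are skew and have the same weight. The prime $\phi_0$ divides only the first.

(ii) Let $q$ be the skew bilinear covariant of weight $2\o-\a_i$. The coprime covariants $\ell(z)q(x,y)$ and $\ell(x)q(y,z)$ span a copy of $\tau$, and a standard basis $u,u'$ of it is again coprime. Let $p,p'$ be a standard basis of a copy of $\tau$ consisting of trilinear covariants of weight $\o$. Then $pu'-p'u$ is alternating. It is nonzero, for otherwise $u$ divides $p$, which has the same degree and a different weight. So $p\mapsto pu'-p'u$ is an injective linear map on a space of dimension at least $2$.

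(iii) Here $V(\o)$ is symplectic. Put $A_1=\ell(x)(y,z)$ and $B_1=\ell(x)(e_\theta y,z)$, and define $A_2,A_3,B_2,B_3$ cyclically. Then $F=\sum A_iB_i$ and $G=\sum_{i\ne j}A_iB_j$ are alternating covariants of weight $2\o+\theta$. At least three Weyl conjugates $w$ of $\o$ have $(w,\theta)<0$. Choose one other than $-\o$ and $\o-\theta$, and fix $x$ of weight $w$. Then $\ell(x)=0$, and the linear forms $\ell$, $a=(x,\cdot)$ and $b=(e_\theta x,\cdot)$ are independent. We find
\[
F=\ell(z)^2a(y)b(y)-\ell(y)^2a(z)b(z),\qquad G=\ell(y)\ell(z)\bigl(a(y)b(z)-a(z)b(y)\bigr).
\]
Thus $G\ne0$, and $\ell(y)$ divides $G$ but not $F$. So $F$ and $G$ are independent.
\end{proof}

From now on the hypotheses of Theorem \ref{main} are in force unless we say otherwise. In particular $r\ge128$.

\section{The case $\l=\l_k$ with $k$ close to $r$}\label{slarge}

Here we deal with the fundamental weights that Proposition \ref{comp}(i) will not reach.

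\begin{thm}\label{large}
\begin{itemize}
\item[{\rm (i)}] If $Y$ is orthogonal, no spin or half-spin module of $Y$ is MF for $X$.
\item[{\rm (ii)}] If $Y$ is symplectic, $\l_{r-j}$ is not MF for $0\le j\le2$. The same holds for $j\le4$ if $W$ is a spin or half-spin module of $X$, or if $X=C_n$ with $n\ge6$.
\end{itemize}
\end{thm}

\begin{proof}
Let $V$ be the $Y$-module in question, and let $h$ be a regular cocharacter of $T$. Weight vectors in the top $h$-eigenspace of $V$ are maximal for the Borel subgroup of $X$ defined by $h$. So it is enough to find a repeated $T$-weight in this eigenspace.

Let $\pm\chi_1,\dots,\pm\chi_r$ (together with $0$ if $N$ is odd) be the $T$-weights of $W$. Arrange that $\chi_1,\dots,\chi_k$ vanish on $h$ and the other $\chi_i$ are positive on it. Up to a character, the top eigenspace is a spin module for $B_k$, a half-spin module for $D_k$, or $V_{C_k}(\l_{k-j})$. The last has a weight of multiplicity greater than $1$ for $C_k$ if $k\ge\max(4,j+2)$. Thus each of the following conditions suffices:
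\begin{itemize}
\item[(a)] $Y$ is orthogonal, and the zero weight of $W$ has multiplicity at least $3$;
\item[(b)] $k\ge3$ and $\chi_1=\chi_2$, where $j\le2$ if $Y$ is symplectic;
\item[(c)] $Y$ is orthogonal, $k\ge5$ and $\chi_1+\chi_2=\chi_3+\chi_4$;
\item[(d)] $Y$ is symplectic and $k\ge\max(4,j+2)$.
\end{itemize}
In (a)--(c) there is a spare index with which to meet the parity condition for a half-spin module.

{\it Step 1: $W$ is a spin or half-spin module.} Then $n\ge9$. If $n\ge11$, take $h$ proportional to $(1,2,\dots,n-1,\,9+10+\cdots+(n-1))$. There are eight $4$-subsets $I$ of $\{1,\dots,8\}$ with sum $18$, and they form four complementary pairs. Consider the weights $\frac12(\pm1,\dots,\pm1)$ with plus signs exactly on $I\cup\{9,\dots,n-1\}$. They vanish on $h$, and after a graph automorphism they are weights of $W$. The sum of a complementary pair is independent of the pair, so (c) or (d) holds.

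For $n=9,10$ the module $W$ is symplectic. Use the weights with plus signs on $I\cup\{9\}$. For $n=10$ take $h$ proportional to $(1,\dots,9,11)$, and the seven $4$-subsets $I$ with sum $19$. For $n=9$ take $(1,\dots,8,10)$, and the subsets with sum $13$, of which there are more than six. Then (d) holds.

{\it Step 2: $X=C_n$ and $W$ is symplectic.} For $n\ge4$ take $h=(1,\dots,n)$. As $\d$ is a partition of odd size at least $3$, the weights $\epsilon_a+\epsilon_b-\epsilon_{a+b}$ with $a<b$ occur in $W$. If $n=4$ then $\d\ne\o_3$, so those with $a=b$ occur too. Hence $k\ge4$, and $k\ge6$ if $n\ge6$, giving (d).

Let $n\le3$. A weight $\mu$ of $V$ is a sum of at most $N/2$ weights of $W$, so $\langle\mu,\a^\vee\rangle<N^2$ for all roots $\a$. There are thus at most $N^6$ dominant $\mu$, and $\dim V(\mu)\le N^{18}$ by Weyl's formula. If $V$ were MF we would have $\dim V\le N^{24}$. But for $j\le2$ and $N>256$,
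\[
\dim V=\frac{j+1}{r+1}\binom{2r+2}{r-j}\ge\frac1{r+1}\binom{2r}r\ge\frac{2^N}{N^2}>N^{24}.
\]

{\it Step 3: all other cases.} The irreducible modules with all weight multiplicities at most $2$ are listed in \cite[Theorem 1.1, Tables 1, 2]{Za}. Outside type $A$, each is a natural, spin or half-spin module, or has dimension at most $132$. So $W$ has a weight of multiplicity at least $3$. Multiplicities do not decrease as one descends through the dominant weights, so the least dominant weight $w$ of $W$ has multiplicity at least $3$. If $w=0$, then $W$ is orthogonal and (a) holds. Otherwise $w$ is minuscule and $X\ne C_n$, so $w$ is not proportional to a root. We can then choose a regular $h$ with $w(h)=0$, and (b) holds.
\end{proof}

\section{The case $\l=\l_2$ or $2\l_1$}\label{ssq}

\begin{thm}\label{squares}
Theorem $\ref{main}$ holds for $\l=\l_2$ and $\l=2\l_1$. If both weights are MF, then $W\otimes W$ is MF, unless $X=D_n$ with $n$ odd and $\d=\o_{(n+1)/2}$.
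\end{thm}

We first verify the examples. By \cite{Lm, stem}, $W\otimes W$ is MF for $\d=b\o_1$ or $b\o_n$ with $X$ classical, and for $\d=b\o_7$ with $X=E_7$. It is also MF for $(E_7,\o_2)$ and $(E_8,\o_1)$, by the standard decompositions
\begin{equation}\label{e78}
\begin{array}{ll}
E_7: & S^2\o_2=\o_1\oplus2\o_7\oplus\o_3\oplus(\o_1+\o_6)\oplus2\o_2,\\
& \wedge^2\o_2=0\oplus\o_6\oplus2\o_1\oplus(\o_2+\o_7)\oplus\o_4,\\[1mm]
E_8: & S^2\o_1=0\oplus\o_1\oplus2\o_8\oplus\o_2\oplus\o_6\oplus2\o_1,\\
& \wedge^2\o_1=\o_8\oplus\o_7\oplus(\o_1+\o_8)\oplus\o_3.
\end{array}
\end{equation}
For classical $X$, let $U$ be the natural module and $m=\dim U$. The next lemma needs no bound on $N$.

\begin{lem}\label{fund}
Let $X$ be classical and $W=[1^i]$ with $i<n$. Then $W\otimes W$ is MF unless $X=D_n$ and $2i>n$. For $X=D_n$, both squares are MF if $i\le\lceil n/2\rceil$, and neither is if $i\ge\lceil n/2\rceil+2$. If $i=\lceil n/2\rceil+1$, exactly one is MF, namely $S^2W$ for $n\equiv0,1$ and $\wedge^2W$ for $n\equiv2,3\bmod4$.
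\end{lem}

\begin{proof}
Each term in (\ref{cols}) is MF for $X$. Two terms share a factor only if $X$ is orthogonal and they are $[p|q]$ and $[m-p|q]$ with $p>m/2$, and then their restrictions agree. By parity this requires $m=2n$. The two terms lie in the same square exactly when $p\equiv n\bmod2$. So repetitions within a square correspond to pairs $p\equiv q\equiv n\bmod 2$ with $p\ge n+2$ and $p+q\le2i$. There are none if $i\le\lceil n/2\rceil$. If $i=\lceil n/2\rceil+1$ there is one, with $(p-q)/2=\lfloor n/2\rfloor+1$. For larger $i$ both parities of $(p-q)/2$ occur.
\end{proof}

\begin{lem}
The module $\wedge^2W$ is MF for $\d=2\o_2$ with $X$ classical, for $\d=2\theta$ with $X$ exceptional, and for $(X,\d)=(F_4,2\o_4)$ and $(E_7,\o_6)$.
\end{lem}

\begin{proof}
In the classical case $N>256$ gives $n\ge4$. By (\ref{litt}),
\[
\wedge^2W=[431]+[3221]+[321]+[31]+[211]+
\begin{cases}[411]+[33]+[2211]+[11]&\hbox{for }SO_m,\\ [42]+[3111]+[222]+[2]&\hbox{for }Sp_m,\end{cases}
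\]
and this is MF.

For $X$ exceptional, write $S^2\g=0\oplus\eta\oplus2\theta$ and $\wedge^2\g=\theta\oplus\xi$. Here $\xi=2\theta-\a$ for a long simple root $\a$, and $\eta=2\o_4$, $\o_1+\o_6$, $\o_6$, $\o_1$ for $F_4,E_6,E_7,E_8$. Products of a symmetric and a skew covariant give six factors of $\wedge^2V(2\theta)$. Let $\phi$ be the bilinear covariant of weight $\xi$. The covariant $\phi(x,[x,y])$ is nonzero, since $e_\theta\wedge[e_\theta,e_{-\a}]$ is a maximal vector of $V(\xi)$. It is not divisible by $\ell(x)$, since $\xi-\theta$ is not dominant. Hence $\ell(y)\phi(x,[x,y])-\ell(x)\phi(y,[y,x])$ is nonzero, and gives a seventh factor $\theta+\xi$. The dimensions are as follows, and in each row the seven entries add up to $\binom N2$.
{\small
\[
\begin{array}{c|r|rrrrrrr}
X&N&\theta&\xi&3\theta&\theta+\eta&\theta+\xi&\xi+\eta&2\theta+\xi\\ \hline
F_4&1053&52&1274&12376&10829&29172&160056&340119\\
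E_6&2430&78&2925&43758&34749&105600&852930&1911195\\
E_7&7371&133&8645&238602&152152&573440&7142499&19046664\\
E_8&27000&248&30380&1763125&779247&4096000&76271625&281545875
\end{array}
\]}

For $F_4$ we have $S^2\o_4=0\oplus\o_4\oplus2\o_4$ and $\wedge^2\o_4=\o_1\oplus\o_3$. Products give the factors $\o_1+a\o_4$ and $\o_3+a\o_4$ $(a=0,1,2)$ of $\wedge^2V(2\o_4)$, of dimensions $52$, $1053$, $10829$ and $273$, $4096$, $34749$. As $f^-(\wedge^2\g)\ge2$, $c(\wedge^2\g)=0$ and $f^-(\g)=1$, Lemma \ref{count} gives also the factor $\xi=\o_2$, of dimension $1274$. The total is $\binom{324}2$.

Finally let $(X,\d)=(E_7,\o_6)$. Here $\g$ is MF for $L$, and so $f^-(S^2\g)=0$, $f^-(\g)=1$ and $f^-(\wedge^2\g)=2$, while $c(\wedge^2\g)=0$. Thus $0,\o_6,2\o_1$ do not occur in $\wedge^2W$, and $\o_1,\o_3$ occur exactly once. The exterior square of the adjoint module of the Levi subgroup $D_6$ gives factors $\o_1+\o_6$ and $\o_5+\o_7$, of dimensions $152152$ and $980343$. What remains has dimension $42218$. The only other irreducible modules of at most this dimension with weights in the root lattice are $2\o_7$ and $\o_2+\o_7$, of dimensions $1463$ and $40755$. Since $1463\nmid42218$, each occurs once.
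\end{proof}

For the converse, call a weight $\d$ (of any dimension) {\it bad} if neither square of $V(\d)$ is MF. We use Lemma \ref{mono}(ii) repeatedly. By Lemma \ref{count} with $M=\g$, if $i\ne j$ are nodes fixed by $-w_0$ then $\E^-(V(\o_i+\o_j))$ is not MF. So a weight with $d_id_j\ne0$ is bad unless it equals $\o_i+\o_j$, and in that case only $\E^+$ needs to be considered.

\begin{lem}
Theorem $\ref{squares}$ holds if $X$ is classical.
\end{lem}

\begin{proof}
Suppose $\d$ is not bad. If $X=D_n$ with $n$ odd, then Lemma \ref{fund} shows that $\o_{n-1}+\o_n$ is bad for $n\ge7$. For $n=5$ this module has dimension $210$ and has a square that is not MF. So $d_{n-1}=d_n=0$. Hence in all cases $-w_0$ fixes each node in the support of $\d$, and (\ref{fg}) applies. The module $S^2\g$ has four composition factors, or five if $X=D_4$.

Let $\d=\o_i+\o_j$ with $i<j$. As $N>256$, we have $n\ge4$ and $X\ne D_4$. If $\a_i,\a_j$ are long, then $t\ge3$ and $c(S^2\g)=2$. If $X=C_n$, then $(t,c(S^2\g))=(4,3)$ or $(6,4)$ according as $j=n$ or $j<n$. In these cases $f^+(S^2\g)-c(S^2\g)\ge5$, so $\d$ is bad. If $X=B_n$ and $j=n$, take the irreducible module $M=\wedge^4U$, for which $c(M)=0$. Let $a,b\in\wedge^2U$ span the centres of $\mathfrak{gl}_i$ and $\mathfrak{gl}_{n-i}$. At least two of $a\wedge a$, $a\wedge b$, $b\wedge b$ are nonzero. So $f^+(M)\ge2$ and again $\d$ is bad.

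Hence $\d=b\o_i$. By what has been proved, we may assume that $b\ge2$ and that $i$ is not an end node. For the weight $2\o_i$ we have $t=2$, $c(S^2\g)=0$ and $s\ge2$, with $s=3$ for $D_4$. So $S^2V(2\o_i)$ is not MF, and $b=2$.

It remains to show that $\wedge^2V(2\o_i)$ is not MF for $i\ge3$. By Lemma \ref{levi} we may take $i=3$, with $m\ge9$ in the orthogonal case and $m\ge8$ in the symplectic case. In the first case apply Lemma \ref{cov}(i) to the factors $[4|0]$, $[2|0]$, $[4|2]$ in (\ref{cols}). In the second, $[222]$ occurs twice in (\ref{litt}), through $S^2s_{21}$ and $S^2s_{111}$. No cancellation affects it: all partitions that occur have $l\le6$ rows, so a modified one has at least $m+2-l\ge4$ rows.
\end{proof}

\begin{lem}
Theorem $\ref{squares}$ holds if $X$ is exceptional.
\end{lem}

\begin{proof}
Now $S^2\g$ has three composition factors and $\wedge^2\g$ has two.

First let $X=E_6$. The weight $\o_3+\o_5$ is bad by Lemma \ref{levi}. Indeed, for $\wedge^2$ use $D_4$ and Lemma \ref{fund}; for $S^2$ use $A_5$, where $S^2V(\o_2+\o_4)$ is not MF by \cite[Theorem 1]{MF}. For $\d=\o_1+\o_6$ we have $L=D_4T_2$. On $Z=V(\o_1)$ the torus $T_2$ has three weight spaces of dimension $8$ and three of dimension $1$, and $w_0$ has at least four orbits on these. So $f^+(Z\otimes Z^*)\ge4$, whereas $Z\otimes Z^*$ has three factors and $c(Z\otimes Z^*)=0$. Next, $-w_0$ has two orbits on the three positive weights of $T_2$ on $\g$, and $w_0$ has determinant $-1$ on the Lie algebra of $T_2$. So $f^-(\wedge^2\g)\ge3$, and $\o_1+\o_6$ is bad. We may therefore assume that (\ref{fz}) and (\ref{fg}) apply.

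Write $\theta=\sum t_i\a_i$. If $\a_i$ is long and $t_i\ge3$, then for $\d=\o_i$ we have $f^+(S^2\g)-c(S^2\g)\ge4$ and $f^-(\wedge^2\g)-c(\wedge^2\g)\ge3$, so $\o_i$ is bad. If $\a_i,\a_j$ are distinct and long, then $\o_i+\o_j$ is bad, as in the classical case.

For $F_4$ use $Z=V(\o_4)$ in (\ref{fz}). For $\d=\o_3$ we have $t=3$, and $Z_0$ has summands of dimensions $3$ and $1$. For $\d=\o_1+\o_4$ we have $t=4$ and $Z_0\ne0$. In both cases $c(S^2Z)=1$ and $c(\wedge^2Z)=0$, so both weights are bad.

If $t_i\ge2$, then for $\d=2\o_i$ we have $f^+(S^2\g)\ge2+t_i$. Also $c(S^2\g)=0$, except for $(G_2,2\o_1)$, where $c(S^2\g)=1$ and $t_1=3$. So $S^2V(2\o_i)$ is not MF. Nor is $S^2V(\o_6)$ for $E_7$, where $s=t=2$. Finally, by (\ref{e78}), Lemma \ref{cov}(i) applies to $(E_7,\o_2)$ with $(\mu,\nu)=(\o_6,\o_1)$, and to $(E_8,\o_1)$ with $(\mu,\nu)=(\o_1,\o_8)$. So $2\o_2$ is bad for $E_7$ and $2\o_1$ is bad for $E_8$.

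By Lemma \ref{mono}(ii), the only possibilities left with $N>256$ are those in the tables.
\end{proof}

This proves Theorem \ref{squares}. The next four sections concern the set
\[
\Lambda=\{\l_3,\ \l_4,\ \l_5,\ 3\l_1,\ 4\l_1,\ \l_1+\l_2\}.
\]
By Lemma \ref{mono}(i) and Proposition \ref{comp}(i), once a weight in one of the sequences $\l_2,\l_3,\l_4,\l_5$ or $2\l_1,3\l_1,4\l_1$ fails to be MF, so do the later ones. We use this without comment.

\section{The case $\d=\o_2$ or $2\o_1$, $X$ classical}

\begin{thm}\label{quad}
Let $X$ be classical and $\d=\o_2$ or $2\o_1$. The MF weights in $\Lambda$ are $\l_3$, $\l_4$ and $3\l_1$.
\end{thm}

\begin{proof}
Here $W$ is orthogonal and $n\ge11$, so partitions of size at most $10$ label distinct irreducible $X$-modules. Let $H$ and $A$ be the symmetry types of self-adjoint and skew-adjoint matrices on $U$, so that $\{H,A\}=\{s_2,s_{11}\}$. Then $W$ consists of the traceless matrices $x$ of one of these types, say $P$.

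The contraction graphs of Section \ref{ssetup} are unions of paths and cycles, which correspond to the powers $x^k$ and the traces $\tr x^k$. For exterior powers the entries of $x$ anticommute, so $(x^k)^*=(-1)^{k(k-1)/2}(x^*)^k$ and the traces of even powers vanish. The types of $x,x^2,x^3,x^4$ are then $P,A,Q,H$, where $\{P,Q\}=\{A,H\}$. The only nonzero trace in degree at most $4$ is $\tr x^3$, when $P=A$. Hence
\begin{equation}\label{w34}
\begin{array}{l}
\wedge^3W=[\wedge^3P+AP+Q\;(+1)],\\[1mm]
\wedge^4W=[\wedge^4P+A\cdot\wedge^2P+(S^2A+AH)+H\;(+A)],
\end{array}
\end{equation}
where the last terms are present only if $P=A$. Symmetric and exterior powers of $s_2$ and $s_{11}$ are MF \cite{Howe}. Also $\wedge^2P$ is a single Schur function, and $AH=s_{31}+s_{211}$ is disjoint from $S^2A$. With Pieri's rule, this shows that both modules in (\ref{w34}) are MF.

For symmetric powers the types of $x,x^2,x^3$ are $P,H,P$, and $W_d$ is obtained by omitting the terms that involve $\tr x^2$. So $W_3=[S^3P+HP+P\;(+1)]$, the last term being present only if $P=H$. This is MF.

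On the other hand, $W_4\supseteq[S^2H+P^2]\supseteq[22]^2$ and $\wedge^5W\supseteq[Q\cdot\wedge^2P+P\cdot S^2A]\supseteq[321]^2$. Finally, the graphs with one edge give $\Sc_{21}W\supseteq[P(H+A)]\supseteq[\wedge^2P]^2$.
\end{proof}

\section{The case where $W$ is a spin module}

\begin{thm}\label{spin}
Let $\d=\o_n$, where $X=B_n$ with $n\ge9$, or $X=D_n$ with $n\ge10$ even. The MF weights in $\Lambda$ are those in Table $\ref{t2}$.
\end{thm}

For $D_n$ we realise the half-spin module as $W=\wedge^{\rm even}K^n$. Skew duality \cite{Howe} states that, for $O_d\times D_n$,
\[
\wedge(K^d\otimes K^n)=\bigoplus_{\mu_1\le n}[\mu]\otimes V(\tfrac d2-\mu_n',\dots,\tfrac d2-\mu_1').
\]
Here $\mu$ runs over the partitions labelling irreducible $O_d$-modules, and $\mu'$ is the conjugate partition. The fixed space of the diagonal subgroup $\Delta=\{\pm1\}^d$ is $W^{\otimes d}$, and the permutation matrices act on it by permuting the factors. So the multiplicity spaces in $W^{\otimes d}$ are the $\Sy_d$-modules $[\mu]^\Delta$.

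We record that $S^a\tau$ first contains $\tau$, $1$, $\sgn$ more than once for $a=4$, $6$, $9$ respectively, and that the multiplicity is then $2$.

\begin{lem}
Theorem $\ref{spin}$ holds for $\l_3$, $3\l_1$ and $\l_1+\l_2$.
\end{lem}

\begin{proof}
For $d=3$ the highest weights for $D_n$ have $n-j$ coordinates $\frac32$ and $j$ coordinates $\pm\frac12$, with one weight for each $j\le n$. The case $j=n$ is $W$ itself when $n$ is even. The multiplicity space $M_j$ is the fixed space of the diagonal four-group on the $(2j+1)$-dimensional $SO_3$-module. The sum of these $SO_3$-modules is $K[x,y,z]/(x^2+y^2+z^2)$, and the invariants of the four-group are generated by $x^2,y^2,z^2$ and $xyz$. Hence
\[
M_1=0,\qquad M_{2a}=S^a\tau,\qquad M_{2a+3}=\sgn\otimes S^a\tau.
\]
In particular
\begin{equation}\label{mj}
\begin{array}{l}
M_0=1,\quad M_2=M_5=\tau,\quad M_3=\sgn,\quad M_4=1+\tau,\quad M_7=\sgn+\tau,\\
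M_6=M_9=1+\sgn+\tau,\quad M_8=1+2\tau,\quad M_{10}=1+\sgn+2\tau.
\end{array}
\end{equation}
The modules $\tau,1,\sgn$ are first repeated for $j=8,12,15$. So for $D_n$ the weight $\l_1+\l_2$ is not MF, and $\l_3$ is MF exactly for $n\le14$. The weight $3\l_1$ is MF for $n=10$ and not for $n\ge14$. For $n=12$ the only repeated factor of $S^3W$ is $W$, with multiplicity $2$. As $Y$ is then orthogonal, $3\l_1$ is MF.

For $B_n$ we restrict from $D_{n+1}$. By interlacing, the multiplicity spaces are $M_j\oplus M_{j+1}$ for $j\le n$, and $j=n$ corresponds to $W$. By (\ref{mj}), $\sgn$ and $\tau$ are repeated for $j=6$, and $1$ is repeated for $j=8$. Since $n\ge9$, none of the three weights is MF.
\end{proof}

\begin{lem}
Let $X=D_n$. Then $4\l_1$ is not MF, and $\l_4$ is MF if and only if $n=10$.
\end{lem}

\begin{proof}
Write $SO_4=SL_2\circ SL_2$, acting on the quaternions by $x\mapsto g_1xg_2^{-1}$. The signed permutation matrices in $SO_4$ are given by the pairs in the binary octahedral group with $g_1g_2^{-1}\in Q_8$. The diagonal ones are the pairs $(q,\pm q)$ with $q\in Q_8$. The sign of the underlying permutation is the sign of the image of $g_1$ in the quotient $\Sy_3$.

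Let $\mu$ have highest weight $(j+j',j-j')$, where $j\ge j'$ and $j+j'\le n$; only integers $j,j'$ contribute. It follows that the multiplicities of $1$ and $\sgn$ in $[\mu]^\Delta$ equal those in $M_j\otimes M_{j'}$ if $j>j'$. If $j=j'$, they are at most those in $M_j\otimes M_j$.

By (\ref{mj}), for $j+j'\le10$ the module $\sgn$ is repeated only for $(j,j')=(8,2)$ and $(6,4)$, each time with multiplicity $2$. For $n=10$ the corresponding factors of $\wedge^4W$ are $\o_4$ and $\o_8$. Here $Y$ is symplectic and $\wedge^2W=0\oplus\o_4\oplus\o_8$, so $\l_4$ is MF.

The pair $(8,2)$ also gives a repeated factor of $S^4W$, which settles $4\l_1$ for $n=10$. For $n>10$ this pair gives a highest weight with first coordinate $2$. That does not occur in $W\otimes W$, so neither $\l_4$ nor $4\l_1$ is MF.
\end{proof}

\begin{lem}
For $X=D_{10}$, the weight $\l_5$ is not MF.
\end{lem}

\begin{proof}
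Take $d=5$ and $[\mu]=[9,4,1]=[9,4]\otimes\det$. The corresponding weight of $X$ has first coordinate $\frac52$, so does not occur in $\wedge^3W$. We show that its multiplicity in $\wedge^5W$ is $2$.

The polynomial ring on $K^5\otimes K^2$ is the tensor product of the harmonic polynomials and the polynomial ring in the three quadratic $O_5$-invariants. In the harmonics of degree $13$, the module $[9,4]$ is paired with the $SL_2$-module $\ul5$, where $\ul a=S^aK^2$ (see \cite[Ch. 5]{GW}). Let $F=\bigoplus F_e$ be the space of polynomials in five vectors of $K^2$ that are symmetric in the vectors and odd in each. The required multiplicity is that of $\ul5$ in the harmonic part of $F_{13}$, whose character is
\[
F_{13}-\ul2\cdot F_{11}+\ul2\cdot F_9-F_7.
\]
Since $F=S^5(\ul1\oplus\ul3\oplus\ul5\oplus\cdots)$, we have
\[
\begin{array}{l}
F_7=\ul4\cdot\ul3,\qquad F_9=\ul4\cdot\ul5+\ul3\cdot S^2\ul3,\qquad F_{11}=\ul4\cdot\ul7+\ul3\cdot\ul3\cdot\ul5+\ul2\cdot S^3\ul3,\\[1mm]
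F_{13}=\ul4\cdot\ul9+\ul3\cdot\ul3\cdot\ul7+\ul3\cdot S^2\ul5+\ul2\cdot\ul5\cdot S^2\ul3+\ul1\cdot S^4\ul3.
\end{array}
\]
The multiplicity of $\ul5$ is $1+3+2+6+2=14$ in $F_{13}$, and $1$ in $F_7$. Those of $\ul7,\ul5,\ul3$ are $6,7,6$ in $F_{11}$ and $2,3,3$ in $F_9$. The result is $14-19+8-1=2$.
\end{proof}

These three lemmas prove Theorem \ref{spin}.

\section{The case $X=C_n$ with $\d=\o_n$ or $\o_{n-1}$}

\begin{thm}\label{lag}
Let $X=C_n$ and $\d=\o_n$ or $\o_{n-1}$, so that $n\ge6$. The MF weights in $\Lambda$ are those in Table $\ref{t2}$.
\end{thm}

By skew duality \cite{Howe}, $\wedge(K^d\otimes U)$ is the sum over $\mu_1\le n$ of the modules $V_{Sp_{2d}}(\mu)\otimes[\nu]$, where $\nu$ has column lengths $n-\mu_d,\dots,n-\mu_1$. Let $R^c_\mu\subseteq V_{Sp_{2d}}(\mu)$ be the space of maximal vectors of weight $(c,\dots,c)$ for the subgroup $SL_2^d$. Comparing with the case $d=1$, we see that $R^c_\mu$ is the multiplicity space of $[\nu]$ in $V(\o_{n-c})^{\otimes d}$.

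The group $\Sy_d$ permuting the factors $SL_2$ acts on $R^c_\mu$ as the permutations of the tensor factors, up to a twist by $\sgn$. For $c=0$ there is no twist, since $\mu=0$ corresponds to $V(d\o_n)\subseteq S^dV(\o_n)$. The spaces $R^c_\mu$ do not depend on $n$, and in $R(Sp_{2d})$ we have $R^c_\mu R^{c'}_{\kappa}\subseteq R^{c+c'}_{\mu+\kappa}$.

\begin{lem}
Theorem $\ref{lag}$ holds for $\l_3$, $3\l_1$ and $\l_1+\l_2$.
\end{lem}

\begin{proof}
Take $d=3$. The $Sp_4$-modules with an $SL_2^2$-fixed vector have highest weight $(k,k)$, and the fixed space is a line. By the branching rule from $Sp_6$ to $Sp_4\times SL_2$ \cite{WY}, such a module occurs in $V_{Sp_6}(\mu)$ exactly when $\mu_3\le k\le\mu_2$, with multiplicity space $S^{\mu_1-\mu_2}K^2\otimes S^{\mu_3}K^2$. So $R^0_\mu\ne0$ only if $\mu=a(1,1,0)+b(2,1,1)$, and then it has dimension $a+1$.

For $n=2$, the cube of the $5$-dimensional module shows that $R^0_{110}\cong\tau$ and $R^0_{211}\cong\sgn$. Two independent homogeneous elements of the same degree in a graded domain are algebraically independent. Taking products therefore gives
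\[
R^0_\mu\cong S^a\tau\otimes\sgn^b,\qquad\mu_1=a+2b.
\]
Let $\d=\o_n$; then $W$ corresponds to $(a,b)=(n,0)$. The least values of $\mu_1$ for which $\tau,1,\sgn$ are repeated are $4,6,8$, attained only at $(a,b)=(4,0),(6,0),(6,1)$. So $\l_1+\l_2$ is not MF, $\l_3$ is MF exactly for $n\le7$, and $3\l_1$ is not MF for $n\ge7$. For $n=6$ the group $Y$ is orthogonal and $S^3W-W$ is MF.

Now let $\d=\o_{n-1}$. For $n=2$, the cube of $U$ shows that $R^1_{210}\cong\tau$. Take standard bases $p,p'$ of this space and $u,u'$ of $R^0_{110}$. The prime $u$ divides neither $p$ nor $p'$, because $R^1_{100}=0$. Comparing powers of $u$, we see that each of the following pairs in $R^1_{650}$ is independent:
\[
pu'^4\pm p'u^4,\ \ uu'(pu^2\pm p'u'^2);\qquad\qquad pu^2u'^2,\ \ p'u^3u'.
\]
Hence $R^1_{650}$ contains each of $1,\sgn,\tau$ at least twice. The corresponding factor is not $W$, so none of the three weights is MF.
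\end{proof}

\begin{lem}
For $\d=\o_n$, neither $\l_4$ nor $4\l_1$ is MF.
\end{lem}

\begin{proof}
Take $d=4$, and regard $\tau$ as an $\Sy_4$-module. The case $n=1$ shows that $R^0_{1111}\cong\tau$, with standard basis $u,u'$ say. For $n=2$, $R^0_{2200}$ is the multiplicity space of $[2]$ in the fourth tensor power of the natural $SO_5$-module. This is the permutation module on pairs. So it contains an invariant $p_0$ and a copy of $\tau$, with standard basis $p,p'$. The prime $u$ divides none of $p_0,p,p'$, by degree. Hence
\[
p_0(u^3\pm u'^3)\qquad\hbox{and}\qquad uu'(pu'\pm p'u)
\]
are independent, and $R^0_{5533}$ contains both $1$ and $\sgn$ twice. As $n\ge6$, the corresponding partition $\nu$ has four columns, so $[\nu]$ does not occur in $W\otimes W$.
\end{proof}

This proves Theorem \ref{lag}.

\section{Proof of Theorem \ref{main}, part I: the remaining weights $\d$}

\begin{thm}\label{rest}
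If $(X,\d)$ is not covered by Theorems $\ref{quad}$, $\ref{spin}$ or $\ref{lag}$, then no weight in $\Lambda$ is MF.
\end{thm}

We must exclude $\l_3$ when $\l_2$ is MF, and $3\l_1$ when $2\l_1$ is MF. By Proposition \ref{comp}(ii), we need to exclude $\l_1+\l_2$ only when both are MF. So we may work through the list of weights $\d$ given by Theorem \ref{squares}. For $|\pi|=3$, any repeated factor of $\Sc_\pi W$ other than $W$ is repeated in $W_\pi$.

\begin{lem}
Theorem $\ref{rest}$ holds for $\d=b\o_1$ $(b\ge3)$ and $b\o_n$ $(b\ge2)$ with $X$ classical, and for $\d=b\o_7$ with $X=E_7$.
\end{lem}

\begin{proof}
Consider first $[b]$ with $b\ge3$, for any $SO_m$ $(m\ge5)$ or $Sp_m$ $(m\ge4)$. Let $|\pi|=3$, and let $\nu$ be the highest weight of $\Sc_\pi U$. By Lemma \ref{sym}(ii) and two applications of Lemma \ref{mono}(iii), $\Sc_\pi[b]$ has a repeated factor of highest weight $(3b-7)\epsilon_1+\nu$. This differs from $b\epsilon_1$ if $b\ge4$. It also differs if $b=3$ and $N>256$, since then $\nu=\pi$. This settles $b\o_1$, and also $b\o_n$ for $C_2$ and $D_4$, where $N>256$ forces $b\ge3$.

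In the other cases $X$ has a proper Levi subgroup of type $C_2$, $D_4$ or $D_6$ for which $W'$ is a module $[b]$ as above. For $b\ge3$ the result follows from Lemma \ref{levi}. For $b=2$, Lemmas \ref{levi} and \ref{sym} exclude $3\l_1$ and $\l_1+\l_2$. Here $W$ is orthogonal, and $X$ is $B_n$ $(n\ge5)$, $C_n$ $(n\ge4)$, $D_n$ $(n\ge6)$ or $E_7$. So Lemmas \ref{cov}(iii) and \ref{levi} exclude $\l_3$.
\end{proof}

\begin{lem}\label{mid}
Let $\d=\o_i$, where $3\le i\le n-1$ for $B_n$, and $3\le i\le n-2$ for $C_n$ and $D_n$. Then none of $\l_3$, $3\l_1$, $\l_1+\l_2$, $2\l_2$ is MF.
\end{lem}

\begin{proof}
For the last three weights, apply Lemmas \ref{levi} and \ref{sym} to the Levi subgroup with simple roots $\a_{i-1},\dots,\a_n$, for which $W'=[1^2]$.

For $\l_3$, by Lemma \ref{levi} it suffices to show that $\wedge^3[1^3]\supseteq[221]^2$ for $SO_m$ with $m\ge9$ and for $Sp_m$ with $m\ge10$. The contraction graphs with two edges are a double edge and a path. They contribute $[s_{11}s_{111}]$ and $[s_1S^2s_{11}]$, each of which contains $[221]$. All partitions in $\wedge^3[1^3]$ have size at most $9$, so in the orthogonal case every term is a genuine character. In the symplectic case, a term cancelling $[221]$ would have $l$ rows with $2l-m-2\le4$. After modification it would have at least $m+2-l\ge m/2-1\ge4$ rows, a contradiction.
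\end{proof}

\begin{lem}
The weight $\l_3$ is not MF for $\d=2\o_2$ with $X$ classical, for $\d=2\theta$ with $X$ exceptional, or for $(X,\d)=(F_4,2\o_4)$ or $(E_7,\o_6)$.
\end{lem}

\begin{proof}
All these modules are orthogonal, and all cases but the last follow from Lemmas \ref{sym}(i) and \ref{cov}(ii). In the last, $W$ is the restriction to $E_7$ of the $Sp_{56}$-module $[1^2]$. By (\ref{w34}), $\wedge^3W\supseteq[31]+[2]$. Now $[31]\otimes[2]$ contains $[4]=S^4K^{56}$, in which $E_7$ fixes a nonzero vector. So $[31]$ and $[2]$ have a common $E_7$-composition factor.
\end{proof}

\begin{lem}
Theorem $\ref{rest}$ holds for $(X,\d)=(E_7,\o_2)$ and $(E_8,\o_1)$.
\end{lem}

\begin{proof}
For the Levi subgroup $E_6$, respectively $E_7$, the module $W'$ is the adjoint module. So $\l_1+\l_2$ is not MF, by Lemmas \ref{levi} and \ref{sym}(i). For an $X$-module $M$, put
\[
m^+(M)=\dim\Hom_X(M\otimes W,S^2W),\qquad m^-(M)=\dim\Hom_X(M\otimes W,\wedge^2W).
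\]
For irreducible $M$, these are the dimensions of the eigenspaces of a transposition on the multiplicity space of $M$ in $W^{\otimes3}$. Their difference is the multiplicity of $M$ in $S^3W$ less that in $\wedge^3W$.

We use two cases of (\ref{prv}). The multiplicity of $V(\kappa)$ in $\g\otimes V(\mu)$ is $1$ if $\kappa-\mu$ is a root, is the number of nonzero labels of $\mu$ if $\kappa=\mu$, and is $0$ otherwise. For $E_7$, its multiplicity in $V(\o_7)\otimes V(\mu)$ is $1$ if $|\kappa-\mu|^2=\frac32$, and $0$ otherwise. Here roots have squared length $2$.

Let $X=E_7$. Then $\g\otimes W=\o_7\oplus\o_2\oplus(\o_1+\o_7)\oplus\o_5\oplus(\o_1+\o_2)$. Counting these factors in $V(\o_7)\otimes V(\mu)$, with $\mu$ in the order of (\ref{e78}), gives
\[
m^+(\g\otimes\o_7)=3+2+4+3+1=13,\qquad m^-(\g\otimes\o_7)=1+4+2+4+2=13.
\]
Now $\g\otimes\o_7=\o_7\oplus\o_2\oplus\nu$ with $\nu=\o_1+\o_7$, and $m^\pm(\o_7)=2$, $m^\pm(\o_2)=5$. Hence $m^\pm(\nu)=6$.

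The trace of a $3$-cycle on the multiplicity space of $V(\nu)$ is the coefficient of the character of $V(\nu)$ in $\sum_we^{3w}$, the sum being over the weights of $W$. By Weyl's character formula, this is zero unless $|\nu+\rho|=|3w+\rho|$ for some $w$, where $\rho=\sum\o_i$. That would give
\[
\tfrac{133}2=(\nu,\nu+2\rho)=9(w,w)+6(w,\rho)\in\tfrac32\mathbb Z,
\]
which is false. So the multiplicity space is twice the regular $\Sy_3$-module, and both $S^3W$ and $\wedge^3W$ contain $V(\nu)^2$.

Let $X=E_8$. Then $\g\otimes W=\o_8\oplus\o_1\oplus\o_7\oplus\o_2\oplus(\o_1+\o_8)$. Counting these factors in $\g\otimes V(\mu)$ gives
\[
m^+(\g\otimes\g)=1+5+3+4+3+1=17,\qquad m^-(\g\otimes\g)=3+5+5+2=15.
\]
In terms of dimensions, $W\downarrow E_7A_1=(1539,1)+(133,3)+(912,2)+(56,2)+(1,1)$. Since $e_8^3W=0$, (\ref{prv}) shows that $V(2\o_8)\otimes W$ has one factor for each of the nine $E_7$-summands of $W$, namely
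\[
\o_6;\quad\o_1,\ \o_1+\o_8,\ \o_1+2\o_8;\quad\o_2,\ \o_2+\o_8;\quad\o_7,\ \o_7+\o_8;\quad2\o_8.
\]
So $(m^+,m^-)$ equals $(1,0)$, $(2,3)$, $(6,4)$, $(4,2)$ for $M=0$, $\o_8$, $\o_1$, $2\o_8$. For the remaining factor $\o_7$ of $\g\otimes\g$ it is therefore $(4,6)$. Hence $S^3W\supseteq V(2\o_8)^2$ and $\wedge^3W\supseteq V(\o_7)^2$.
\end{proof}

Every weight $\d$ given by Theorem \ref{squares} has now been covered, so Theorem \ref{rest} is proved.

\section{Proof of Theorem \ref{main}, part II: arbitrary weights $\l$}

By Theorems \ref{squares}, \ref{quad}, \ref{spin}, \ref{lag} and \ref{rest}, Theorem \ref{main} holds for all $\l\in\Lambda\cup\{\l_2,2\l_1\}$. In particular, every entry of the tables is MF. Now let $\l\ne0,\l_1$ be any MF weight.

Let $k_0$ be the largest $k$ such that $(X,\d,\l_k)$ is in the tables, with $k_0=1$ if there is none. Then $k_0\le4$, and $\l_{k_0+1}$ is not MF. Suppose $\l_k$ is MF for some $k>k_0$. By Proposition \ref{comp}(i), either $\l_k$ is a spin weight, or $Y$ is symplectic and $r-k\le k_0$. For symplectic $Y$ we have $k_0\le2$ unless $(X,\d)$ is $(C_7,\o_7)$, $(D_{10},\o_{10})$ or $(D_{14},\o_{14})$. So in all cases Theorem \ref{large} gives a contradiction.

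By Lemma \ref{mono}(i), it follows that $\l$ is a partition with at most $k_0$ rows. If it is a column, then $\l=\l_k$ with $k\le4$. If it is a row, then $\l=2\l_1$ or $3\l_1$, since $4\l_1$ is not MF. In both cases $\l$ is in the tables.

Suppose finally that $\l$ is neither a row nor a column. By Proposition \ref{comp}(ii), both $\l_2$ and $2\l_1$ are MF. Since $\l_1+\l_2$ is not MF, the same result shows that $W\otimes W$ is not MF. So by Theorem \ref{squares}, $X=D_n$ with $n$ odd and $\d=\o_{(n+1)/2}$, and $n\ge7$ as $N>256$. Here $k_0=2$, so $\l-(\l_1+\l_2)$ or $\l-2\l_2$ is dominant. This contradicts Lemmas \ref{mono}(i) and \ref{mid}, and Theorem \ref{main} is proved. \qed

\end{document}
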